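# A Short Proof of the Rate-Distortion-Perception Trade-off with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A lossy code is perfectly realistic if its output block has exactly the law of the source block. Hamdi and Gündüz determined the rate-distortion region of such codes when the decoder has side information and common randomness is unlimited, and gave an inner bound for limited common randomness. We give a simpler proof of both statements, in the original generality of Polish alphabets and uniformly integrable distortion. The known proof uses soft covering to bring the output law close to the source law in total variation. We show that a crude one-sided bound is enough: on an event of high probability, the output law should exceed the source law by at most a subexponential factor. With a slightly modified likelihood encoder, there is an event on which this bound holds with factor $n^2$, whatever the codebook. One application of Jensen's inequality shows that this event is likely, and no other random coding estimate is needed.

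## I. Introduction

In the problem of Wyner and Ziv [1], a memoryless source $X^n$ is described at a limited rate to a decoder, which observes a correlated sequence $Z^n$ and outputs a reconstruction $Y^n$ of small distortion. *Perfect realism* adds the requirement that $Y^n$ have the same law as $X^n$. This requirement arises in distribution-preserving quantization [2] and is the extreme case of the rate-distortion-perception trade-off [3], surveyed in [4].

Without side information, Saldi, Linder and Yüksel found the optimal trade-off for unlimited [5] and limited [6] common randomness, and Wagner [7] treated general alphabets. Side information was added by Hamdi and Gündüz [8], whose main theorem is the subject of this paper.

Their achievability proof follows the method of [9], [10]. It invokes the soft covering lemma for general alphabets twice, and a channel coding theorem with a quantized typicality decoder. It then selects a codebook meeting four requirements, and passes from an idealized distribution to a code through a chain of total variation comparisons. Finally, the argument of [7] makes the realism exact. The extended version [11] also rests on soft covering followed by such a correction.

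Here, we ask more of the final correction, which is needed in any case. When it is carried out letter by letter, it can repair output laws that are far from the source law in total variation. Everything before it then reduces to computing the probability of a single event under the actual code. Soft covering, the channel coding theorem and the intermediate distributions all disappear.

Two ingredients are borrowed, and both are proved below in the form we need. The letter-by-letter coupling is Marton's [12]. Her inequality was already used to enforce an output law in [5], with unlimited common randomness and no side information. The analysis of likelihood coders by Jensen's inequality is due to Yassaee, Aref and Gohari [13]. Our contribution is to connect the two, through a one-sided criterion for realism and a code for which this criterion adds just one factor to the Jensen bound.

Section II formulates the problem and proves the criterion. Section III states the theorem of [8], which is proved in Sections IV and V.

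## II. Problem formulation and a first property

### A. Notation

Alphabets are Polish and carry their Borel $\sigma$-algebras. We write $[a]=\{1,\dots,\lfloor a\rfloor\}$ and $\|p-q\|_{TV}=\sup_\Gamma|p(\Gamma)-q(\Gamma)|$. Rates and mutual informations are in bits, and the relative entropy $D_{KL}$ is in nats. The variable $T$ is always uniform on $[n]$ and independent of everything else.

Besides Jensen's inequality and the weak law of large numbers, the proof uses only the following textbook facts (see [14] for information measures on general alphabets).

- Relative entropy and mutual information satisfy their chain rules.
- If $I(W;V)<\infty$, then $dp_{W,V}/d(p_W\times p_V)$ exists, and its logarithm is $p_{W,V}$-integrable with mean $I(W;V)$.
- Two laws $p,q$ have a *maximal coupling*, depending measurably on $(p,q)$, whose coordinates differ with probability $\|p-q\|_{TV}$. By Pinsker's inequality, this probability is at most $\sqrt{D_{KL}(p\|q)/2}$.

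### B. Definitions

Fix a law $p_{X,Z}$ on $\mathcal X\times\mathcal Z$ and a measurable $d:\mathcal X^2\to[0,\infty)$. Let $(X^n,Z^n)\sim p_{X,Z}^{\otimes n}$ and $d(x^n,y^n)=\frac1n\sum_t d(x_t,y_t)$.

**Definition 1.** In an $(n,R,R_c)$ *D-code*, the terminals share a variable $J$, uniform on $[2^{nR_c}]$ and independent of $(X^n,Z^n)$. The encoder is a probability kernel producing $M\in[2^{nR}]$ from $(X^n,J)$. The decoder is a probability kernel producing $Y^n\in\mathcal X^n$ from $(Z^n,J,M)$. In an *E-D-code*, the encoder also observes $Z^n$. With *infinite common randomness*, $J$ may have any law on any measurable space, as in [11].

**Definition 2.** A triplet $(R,R_c,\Delta)$ is *D-achievable with near-perfect realism* if some sequence of $(n,R,R_c)$ D-codes satisfies
$$\limsup_{n\to\infty}\mathbb E[d(X^n,Y^n)]\le\Delta\qquad\text{and}\qquad\|P_{Y^n}-p_X^{\otimes n}\|_{TV}\to0 .$$
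It is D-achievable with *perfect realism* if moreover $P_{Y^n}=p_X^{\otimes n}$ for all large $n$. The same terms apply to E-D-codes, and to pairs $(R,\Delta)$ with infinite common randomness.

**Definition 3** ([7]). Let $\omega(\tau)$ be the supremum of $\mathbb E[d(X,Y)\mathbf 1_{\mathcal E}]$ over all jointly distributed $X\sim p_X$, $Y\sim p_X$ and events $\mathcal E$ with $P(\mathcal E)\le\tau$. The pair $(d,p_X)$ is *uniformly integrable* if $\omega(\tau)\to0$ as $\tau\to0$.

### C. A one-sided criterion for perfect realism

**Lemma 4** (Marton [12]). *For every law $\nu$ on $\mathcal X^n$, there is a coupling of $Y^n\sim\nu$ and $\tilde Y^n\sim p_X^{\otimes n}$ such that*
$$P(Y_T\ne\tilde Y_T)\le\sqrt{D_{KL}(\nu\|p_X^{\otimes n})/(2n)} .$$

*Proof.* Let $\nu_t(\cdot|y^{t-1})$ be the conditional law of the $t$-th letter under $\nu$. Given the earlier pairs, draw $(Y_t,\tilde Y_t)$ from the maximal coupling of $\nu_t(\cdot|Y^{t-1})$ and $p_X$. Both sequences then have the required laws, and
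$$P(Y_t\neq\tilde Y_t)\le\mathbb E\sqrt{D_{KL}\big(\nu_t(\cdot|Y^{t-1})\,\|\,p_X\big)/2}.$$
Average over $t$, then use the concavity of the square root and the chain rule. ∎

**Theorem 5.** *Let $(d,p_X)$ be uniformly integrable. Consider a sequence of codes and events $\mathcal G_n$, which may depend on additional coin tosses, such that*

(a) *$P(\mathcal G_n)\to1$;*

(b) *$P(\mathcal G_n,\,Y^n\in\Gamma)\le\Lambda_n\,p_X^{\otimes n}(\Gamma)$ for all Borel sets $\Gamma$, where $\frac1n\ln\Lambda_n\to0$;*

(c) *$\limsup_n\mathbb E[d(X^n,Y^n)\mathbf 1_{\mathcal G_n}]\le\Delta$.*

*Then, for all large $n$, the decoder can use private randomness to turn $Y^n$ into an output $\tilde Y^n\sim p_X^{\otimes n}$, with $\limsup_n\mathbb E[d(X^n,\tilde Y^n)]\le\Delta$.*

*Proof.* Let $\gamma_n=P(\mathcal G_n)$, which is positive for large $n$. Write $P_{Y^n}=\gamma_n\nu+(1-\gamma_n)\nu'$, where $\nu$ is the law of $Y^n$ given $\mathcal G_n$. By (b), the density of $\nu$ with respect to $p_X^{\otimes n}$ is at most $\Lambda_n/\gamma_n$, so $D_{KL}(\nu\|p_X^{\otimes n})\le\ln(\Lambda_n/\gamma_n)$.

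Couple $\nu$ with $p_X^{\otimes n}$ by Lemma 4, and couple $\nu'$ with $p_X^{\otimes n}$ independently. The mixture with weights $\gamma_n$ and $1-\gamma_n$ is a coupling of $P_{Y^n}$ and $p_X^{\otimes n}$. The decoder draws $\tilde Y^n$ from its conditional law given $Y^n$ under this coupling. It does not need to know whether $\mathcal G_n$ occurred.

Then $\tilde Y^n\sim p_X^{\otimes n}$, and the event $\mathcal E=\mathcal G_n^c\cup\{Y_T\ne\tilde Y_T\}$ has probability at most
$$\tau_n=2(1-\gamma_n)+\sqrt{\ln(\Lambda_n/\gamma_n)/(2n)}\longrightarrow0 .$$
We have $d(X_T,\tilde Y_T)\le d(X_T,Y_T)\mathbf 1_{\mathcal G_n}+d(X_T,\tilde Y_T)\mathbf 1_{\mathcal E}$, and both $X_T$ and $\tilde Y_T$ have law $p_X$. Hence
$$\mathbb E[d(X^n,\tilde Y^n)]\le\mathbb E[d(X^n,Y^n)\mathbf 1_{\mathcal G_n}]+\omega(\tau_n),$$
and the claim follows from (c). ∎

The case $\Lambda_n=1$ gives the equivalence used in [7], [8].

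**Corollary 6.** *If $(d,p_X)$ is uniformly integrable, then achievability with near-perfect realism implies achievability with perfect realism.*

*Proof.* Let $\mu$ be the minimum of the measures $P_{Y^n}$ and $p_X^{\otimes n}$. Its mass is $1-\|P_{Y^n}-p_X^{\otimes n}\|_{TV}$. Toss a coin with heads probability $\frac{d\mu}{dP_{Y^n}}(Y^n)$, and let $\mathcal G_n$ be the event of heads. Then $P(\mathcal G_n,Y^n\in\cdot)=\mu\le p_X^{\otimes n}$, so Theorem 5 applies. ∎

## III. Main result

Let $\mathcal D_D$ be the set of laws $p_{X,Z,V,Y}$ extending $p_{X,Z}$, with $V$ in a Polish alphabet, such that
$$p_Y=p_X,\qquad Z-X-V,\qquad X-(Z,V)-Y,\qquad I_p(Z;V)<\infty. \tag{1}$$
Let $\mathcal S_D$ be the set of $(R,R_c,\Delta)\in\mathbb R_{\ge0}^3$ for which some $p\in\mathcal D_D$ satisfies
$$R\ge I_p(X;V|Z), \tag{2}$$
$$R+R_c\ge I_p(Y;V)-I_p(Z;V), \tag{3}$$
$$\Delta\ge\mathbb E_p[d(X,Y)]. \tag{4}$$
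Let $\mathcal S_{D,\infty}$ be the set of $(R,\Delta)\in\mathbb R_{\ge0}^2$ for which some $p\in\mathcal D_D$ satisfies (2) and (4).

**Theorem 7** (Hamdi and Gündüz [8]). *Let $\mathcal X$ and $\mathcal Z$ be Polish and let $(d,p_X)$ be uniformly integrable. Let $\mathcal A_D$ be the set of D-achievable triplets, and $\mathcal A_{D,\infty}$ the set of pairs that are D-achievable with infinite common randomness, under either perfect or near-perfect realism. Then their closures satisfy*
$$\overline{\mathcal A}_{D,\infty}=\overline{\mathcal S}_{D,\infty}\qquad\text{and}\qquad\overline{\mathcal A}_D\supseteq\overline{\mathcal S}_D .$$

By Corollary 6, the two notions of realism define the same sets. It therefore suffices to treat perfect realism.

## IV. Converse

We show that $\mathcal A_{D,\infty}\subseteq\overline{\mathcal S}_{D,\infty}$. We use the auxiliary variable of the classical Wyner–Ziv converse [15, Sec. 15.9] in place of that of [8], because it makes both Markov chains immediate.

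Let $(R,\Delta)\in\mathcal A_{D,\infty}$ and $\varepsilon>0$. Take a code with $P_{Y^n}=p_X^{\otimes n}$ and expected distortion at most $\Delta+\varepsilon$. We may assume that $J$ has a Polish alphabet. Indeed, kernels with Polish output alphabets depend on $J$ only through countably many measurable sets, so $J$ can be replaced by the sequence of their indicators. Put
$$U_t=(M,J,Z_{[n]\setminus t}),\qquad V=(T,U_T).$$
The pair $(X_T,Z_T)$ has law $p_{X,Z}$ and is independent of $T$. Also, $Y_T\sim p_X$ and $\mathbb E[d(X_T,Y_T)]\le\Delta+\varepsilon$.

The pair $(X_t,Z_t)$ is independent of $(J,X_{[n]\setminus t},Z_{[n]\setminus t})$, and the encoder does not see $Z_t$. Hence the law of $U_t$ given $(X_t,Z_t)$ depends only on $X_t$, which gives $Z_T-X_T-V$. The chain $X_T-(Z_T,V)-Y_T$ holds because $(Z_T,V)$ consists of $T$ and the whole input of the decoder. By the same independence,
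$$I(Z_T;V)=\frac1n\sum_t I(Z_t;M|J,Z_{[n]\setminus t})\le nR<\infty,$$
so the law of $(X_T,Z_T,V,Y_T)$ belongs to $\mathcal D_D$. Finally, using this independence in the second line,
$$\begin{aligned}
nR\ge I(X^n;M|J,Z^n)&=\sum_tI(X_t;M|J,Z^n,X^{t-1})\\
&=\sum_tI(X_t;U_t,X^{t-1}|Z_t)\\
&\ge\sum_tI(X_t;U_t|Z_t)=nI(X_T;V|Z_T).
\end{aligned}$$
Thus $(R,\Delta+\varepsilon)\in\mathcal S_{D,\infty}$ for every $\varepsilon>0$. ∎

## V. Achievability

### A. Informal outline

As in [8], [10], the encoder selects a codeword according to its likelihood and sends only part of its index. The decoder guesses the rest, the *virtual message*, from $Z^n$.

Condition (b) of Theorem 5 could fail for two reasons. First, a codeword could be selected far too often. We prevent this by adding a small constant to the encoder's normalization. Second, the codebook as a whole could favor some outputs too strongly. We discount these outputs by a coin toss, which appears only in the analysis. A single formula, (9) below, then yields both (a) and (b).

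### B. Random codebook and construction of a code

Let $(R,R_c,\Delta)\in\mathcal S_D$, with corresponding $p\in\mathcal D_D$, and fix $\varepsilon>0$. In this section $x,z,v,y$ denote sequences of length $n$, and $p$ also denotes its own $n$-fold product. Mutual informations remain single-letter.

The chain $Z-X-V$ gives $I(X;V)=I(Z;V)+I(X;V|Z)$. So (2) and (3) read
$$I(X;V)\le R+I(Z;V),\qquad I(Y;V)\le R+R_c+I(Z;V), \tag{5}$$
and all three mutual informations are finite. For $W\in\{X,Z,Y\}$, let $f_W(w,v)$ be the density of the law of $(W^n,V^n)$ with respect to the product of its marginals, taken to be a product of finite single-letter densities. Then $\int f_W(w,v)\,p(dv)=1$ for almost every $w$.

For almost every $v$, we have $p(dw|v)=f_W(w,v)\,p(dw)$ for each $W$, and the two Markov chains in (1) give
$$p(dx,dz,dy|v)=f_X(x,v)\,p(dx,dz)\,p(dy|z,v). \tag{6}$$
We discard the exceptional null set of $v$ once and for all.

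Set
$$N_c=\lfloor2^{nR_c}\rfloor,\qquad N=\lfloor2^{n(R+2\varepsilon)}\rfloor,\qquad N'=\lceil2^{n(I(Z;V)-\varepsilon)}\rceil,\qquad\delta=1/n .$$
By (5),
$$NN'\ge\tfrac12\,2^{n(I(X;V)+\varepsilon)},\qquad N_cNN'\ge\tfrac14\,2^{n(I(Y;V)+\varepsilon)},\qquad N'-1\le2^{n(I(Z;V)-\varepsilon)}. \tag{7}$$

The codebook $\mathcal C$ consists of independent codewords $v_i\sim p_V^{\otimes n}$, indexed by $i=(j,m,m')\in[N_c]\times[N]\times[N']$. Define
$$A_j(x)=\frac{\sum_{m,m'}f_X(x,v_{j,m,m'})}{NN'},\qquad B(y)=\frac{\sum_if_Y(y,v_i)}{N_cNN'},\qquad C_i(z)=\frac{\sum_{a\in[N']}f_Z(z,v_{j,m,a})}{f_Z(z,v_i)} .$$
Under $p(\cdot|v_i)$, almost surely $f_Z(z,v_i)>0$, so that $1\le C_i(z)<\infty$.

Each codebook defines an $(n,R+2\varepsilon,R_c)$ D-code, as follows.

*Encoder.* Given $(x,j)$, select $(m,m')$ with probability
$$\frac{f_X(x,v_{j,m,m'})}{NN'\,(\delta+A_j(x))} \tag{8}$$
and send $m$. These probabilities sum to less than one. With the remaining probability, make no selection and send $1$.

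*Decoder.* Given $(z,j,m)$, draw $\hat m'$ with probability proportional to $f_Z(z,v_{j,m,\hat m'})$, taking $\hat m'=1$ if all these weights vanish. Output $Y^n\sim p(dy|z,v_{j,m,\hat m'})$.

### C. Analysis of a single event

Let $\mathcal G_n$ be the event that

- the encoder makes a selection and $\hat m'=m'$,
- $d(X^n,Y^n)\le\Delta+\varepsilon$, and
- an additional coin, with heads probability $1/(1+\delta B(Y^n))$, shows heads.

Condition (c) of Theorem 5 holds by definition, with $\Delta+\varepsilon$ in place of $\Delta$.

Write $P_{\mathcal C}$ for probabilities under the code with codebook $\mathcal C$. If the index $i$ is selected, the decoder guesses correctly with probability $1/C_i(z)$. Multiply the probabilities of the successive steps, and absorb the numerator of (8) using (6). This gives
$$P_{\mathcal C}(\mathcal G_n,\,Y^n\in\Gamma)=\frac1{N_cNN'}\sum_{i=(j,m,m')}\int\frac{\mathbf 1_\Gamma(y)\,\mathbf 1\{d(x,y)\le\Delta+\varepsilon\}}{(\delta+A_j(x))\,(1+\delta B(y))\,C_i(z)}\;p(dx,dz,dy|v_i). \tag{9}$$

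*1) Upper bound for every codebook.* In (9), drop the distortion indicator and use $A_j\ge0$ and $C_i\ge1$. The integrand now depends on $y$ only. Since $p_Y=p_X$, the average over $i$ of $p(dy|v_i)$ is $B(y)\,p_X^{\otimes n}(dy)$. Therefore
$$P_{\mathcal C}(\mathcal G_n,\,Y^n\in\Gamma)\le\int_\Gamma\frac{B(y)}{\delta\,(1+\delta B(y))}\,p_X^{\otimes n}(dy)\le n^2\,p_X^{\otimes n}(\Gamma). \tag{10}$$
This is condition (b).

*2) Lower bound on average.* Take $\Gamma=\mathcal X^n$ and average (9) over $\mathcal C$. In the $i$-th term, $(x,z,v_i,y)$ has law $p$, and the other codewords are independent of this quadruple. Given the quadruple, each $f_W(w,v_{i'})$ with $i'\ne i$ thus has mean one. Writing $f_W$ for $f_W(w,v_i)$, the conditional means of $A_j(x)$, $B(y)$ and $C_i(z)$ are respectively at most
$$1+\frac{f_X}{NN'},\qquad1+\frac{f_Y}{N_cNN'},\qquad1+\frac{N'-1}{f_Z}.$$
The function $1/(abc)=e^{-\ln a-\ln b-\ln c}$ is convex on $(0,\infty)^3$ and decreasing in each variable. Jensen's inequality, applied conditionally on the quadruple, gives
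$$\mathbb E\big[P_{\mathcal C}(\mathcal G_n)\big]\ge\mathbb E_p\left[\frac{\mathbf 1\{d(X^n,Y^n)\le\Delta+\varepsilon\}}{\Big(1+\delta+\frac{f_X}{NN'}\Big)\Big(1+\delta+\frac{\delta f_Y}{N_cNN'}\Big)\Big(1+\frac{N'-1}{f_Z}\Big)}\right]. \tag{11}$$

Under $p$ the letters are i.i.d. By the law of large numbers, $\frac1n\log_2f_W\to I(W;V)$ for each $W$, and $d(X^n,Y^n)\to\mathbb E_p[d(X,Y)]\le\Delta$, in probability. By (7), the three fractions in the denominator of (11) then tend to zero in probability. The integrand lies in $[0,1]$ and tends to one in probability, so the right-hand side of (11) tends to one.

*3) Choosing a codebook.* For each $n$, fix a codebook for which $P_{\mathcal C}(\mathcal G_n)$ is at least its mean. This gives condition (a). By Theorem 5, $(R+2\varepsilon,R_c,\Delta+\varepsilon)$ is D-achievable with perfect realism. As $\varepsilon$ is arbitrary, $\mathcal S_D\subseteq\overline{\mathcal A}_D$.

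### D. Infinite common randomness

Let $(R,\Delta)\in\mathcal S_{D,\infty}$. Now $I(Y;V)$ may be infinite, so (3) may fail for every finite $R_c$ and $f_Y$ may not exist. Neither is needed. Use the same code with $N_c=1$, omit the coin, and let the common randomness be the random codebook itself.

Formula (9) holds with $B\equiv0$, and (11) holds without its middle factor. Hence $P(\mathcal G_n)=\mathbb E[P_{\mathcal C}(\mathcal G_n)]\to1$. Bounding the integrand in (9) by $\mathbf 1_\Gamma(y)/\delta$ and averaging over $\mathcal C$ gives
$$P(\mathcal G_n,\,Y^n\in\Gamma)\le n\,p_X^{\otimes n}(\Gamma).$$
By Theorem 5, $(R+2\varepsilon,\Delta+\varepsilon)\in\mathcal A_{D,\infty}$. Thus $\mathcal S_{D,\infty}\subseteq\overline{\mathcal A}_{D,\infty}$, which completes the proof of Theorem 7. ∎

**Remark 8.** Theorem 7 also holds if "infinite" is read as "of arbitrarily large finite rate". To see this, let $p\in\mathcal D_D$ satisfy (2) and (4). Take increasingly fine finite quantizations $V_k$ of $V$ that generate its $\sigma$-algebra, so that $I(W;V_k)\to I(W;V)$ for $W\in\{X,Z\}$ [14]. The law $q_k=p_{X,Z,V_k}\,p_{Y|Z,V_k}$ belongs to $\mathcal D_D$ and satisfies (2). It also satisfies (3) for some finite $R_c$. The relative entropy of $p_{X,Z,V_k,Y}$ with respect to $q_k$, in bits, is
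$$I_p(X;Y|Z,V_k)\le I_p(X;V|Z,V_k)=I_p(X;V|Z)-I_p(X;V_k|Z)\longrightarrow0 .$$
A maximal coupling and uniform integrability give $\mathbb E_{q_k}[d(X,Y)]\le\Delta+o(1)$. The inner bound applied to $q_k$ proves the claim.

**Remark 9.** The proof also gives the corollary in [8] for E-D-codes, in which the chain $Z-X-V$ is removed from (1). In Section IV, omit the verification of this chain. In Section V, replace $f_X$ by the density $f_{(X,Z)}$, and $I(X;V)$ by $I(X,Z;V)$.

## VI. Conclusion

We have given a self-contained proof of the theorem of Hamdi and Gündüz under its original hypotheses. Marton's coupling reduces perfect realism to an upper bound on the output law with subexponential slack. With that much slack, source coding, decoding of the virtual message and realism no longer need separate theorems. They appear as the three factors in the denominator of (11).

## References

[1] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, no. 1, 1976.

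[2] M. Li, J. Klejsa, and W. B. Kleijn, "Distribution preserving quantization with dithering and transformation," *IEEE Signal Process. Lett.*, vol. 17, no. 12, 2010.

[3] Y. Blau and T. Michaeli, "Rethinking lossy compression: The rate-distortion-perception tradeoff," in *Proc. ICML*, 2019.

[4] J. Chen and A. Khisti, "An overview of rate-distortion-perception theory," arXiv:2609.15580, 2026.

[5] N. Saldi, T. Linder, and S. Yüksel, "Randomized quantization and source coding with constrained output distribution," *IEEE Trans. Inf. Theory*, vol. 61, no. 1, 2015.

[6] N. Saldi, T. Linder, and S. Yüksel, "Output constrained lossy source coding with limited common randomness," *IEEE Trans. Inf. Theory*, vol. 61, no. 9, 2015.

[7] A. B. Wagner, "The rate-distortion-perception tradeoff: The role of common randomness," arXiv:2202.04147, 2022.

[8] Y. Hamdi and D. Gündüz, "The rate-distortion-perception trade-off with side information," in *Proc. IEEE ISIT*, 2023, arXiv:2305.13116.

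[9] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.

[10] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, no. 4, 2016.

[11] Y. Hamdi, A. B. Wagner, and D. Gündüz, "Rate-distortion-perception trade-off with strong realism constraints: Role of side information and common randomness," arXiv:2507.14825, 2025.

[12] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, no. 3, 1986.

[13] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE ISIT*, 2013, arXiv:1303.0696.

[14] R. M. Gray, *Entropy and Information Theory*, 2nd ed. Springer, 2011.

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
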